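\documentclass[fleqn,preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent {\bf Proof.\,}}{\qed}

\def\MC{\textsc{Matching Cut}}
\def\dist{\mathrm{dist}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the diameter dichotomy for Matching Cut in (bipartite) graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\MC\ asks whether the vertices of a graph can be split into two non-empty sets so that the edges between the sets form a matching. Le and Le proved that, for graphs of fixed diameter $d$, the problem is polynomial-time solvable if $d\le 2$ and $\NP$-complete if $d\ge 3$, and that for bipartite graphs the threshold lies between $3$ and $4$.

We give a short proof of both dichotomies. A single algorithm settles the two polynomial cases. It guesses at most two edges of the cut and places the remaining vertices by one majority vote, in which ties can be broken in only a few ways. It uses neither iterated forcing rules nor 2-SAT. For graphs with $n$ vertices and $m$ edges it runs in time $O(nm)$ for diameter at most $2$, and in time $O(n^2m^2)$ for bipartite graphs of diameter at most $3$. Hardness for bipartite graphs follows from hardness for general graphs by doubling the vertices.
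\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{cut} of a graph $G=(V,E)$ is a partition of $V$ into two non-empty sets. We regard it as a coloring of the vertices with red and blue in which both colors occur. A \emph{cut edge} is an edge whose endvertices have different colors. The cut is a \emph{matching cut} if the cut edges form a (possibly empty) matching, that is, if no vertex has two neighbors of the other color. This notion goes back to Graham~\cite{Graham} and leads to the following decision problem.

\medskip\noindent
\fbox{
\begin{minipage}{.955\textwidth}
\MC\\[.5ex]
\begin{tabular}{l l}
{\em Instance:}& A graph $G$.\\
{\em Question:}& Is some cut of $G$ a matching cut?\\
\end{tabular}
\end{minipage}
}

\medskip\noindent
Our subject is the dependence of its complexity on the diameter of $G$. Throughout, $n$ and $m$ are the numbers of vertices and edges of $G$.

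\subsection{Previous results}

Chv\'atal~\cite{Chvatal84} proved that \MC\ is $\NP$-complete. This is the only result that we use without proof. Borowiecki and Jesse-J\'ozefczyk~\cite{BorowieckiJ08} found a polynomial-time algorithm for diameter $2$, and Le and Le~\cite{LeL19} obtained the full classification by diameter, for general and for bipartite graphs. The algorithms of Le and Le take time $O(nm^2)$ for diameter $2$ and $O(nm^3)$ for bipartite graphs of diameter $3$. They guess one or two cut edges, apply five forcing rules exhaustively, and encode the colors of the remaining components as a 2-SAT instance. The bipartite case needs a second phase and a hardness reduction of its own.

Other proofs of the polynomial cases have appeared since. Lucke, Paulusma and Ries~\cite{LPR22} extended the first case to radius $2$, relying on the forcing rules and the 2-SAT lemma of~\cite{LeL19}. Lucke, Momeni, Paulusma and Smith~\cite{LMPS} and Lucke~\cite{Lucke} treated a more general cut problem, for diameter $2$ and for bipartite graphs of diameter $3$, respectively. They avoid 2-SAT by alternating propagation with further rounds of branching, which depend on the components of the uncolored subgraph and on the distances in it.

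Closest to our algorithm is that of Bouquet and Picouleau~\cite[Section~3.2]{BP}, who look for a perfect matching containing a matching cut in a bipartite graph of diameter $3$. They guess two cut edges, apply forcing steps, and arrive at undecided vertices with one neighbor of each color. The numbers $\alpha,\delta$ of these neighbors are bounded through the inequality $\alpha\delta\le\alpha+\delta$, and the possible matchings are then listed case by case.

\subsection{Our contributions}

We reprove the dichotomies of Le and Le in full, with better running times.
\begin{itemize}
\item For graphs of fixed diameter $d$, \MC\ is solvable in time $O(nm)$ if $d\le 2$, and is $\NP$-complete if $d\ge 3$.
\item For bipartite graphs of fixed diameter $d$, \MC\ is solvable in time $O(n^2m^2)$ if $d\le 3$, and is $\NP$-complete if $d\ge 4$.
\end{itemize}

The main simplification is Lemma~\ref{lem:vote}. It shows that, once the neighborhoods of at most two suitable cut edges are colored, a single majority vote gives the right color to every vertex for which the vote is not tied. This replaces the forcing rules, the analysis of components and the distinction of phases, and it covers both graph classes at once. The ties are handled by Lemma~\ref{lem:ties}, a variant of the count of Bouquet and Picouleau in which we count the undecided vertices themselves, by color. The idea of distinguishing cut edges by the side of the bipartition that contains their red endvertex comes from the two phases of~\cite{LeL19}.

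On the hardness side, the reduction for diameter $3$ is that of~\cite{LeL19}, in a slightly compressed form, and pendant triangles give the larger diameters. All bipartite cases then follow from a standard doubling operation, so we need neither a second gadget nor any earlier hardness result for bipartite graphs. A similar passage from cliques to complete bipartite graphs, which also raises the diameter by one, occurs in a reduction of Lucke, Marchand and Olbrich~\cite{LMO} for minimum matching cuts.

\subsection{Notation and terminology}

Graphs are finite and simple, with at least two vertices. We write $N(v)$ for the set of neighbors of $v$, $N[v]$ for $N(v)\cup\{v\}$, and $\dist_G(u,v)$ for the distance between $u$ and $v$ in $G$. A subgraph is \emph{monochromatic} if all its vertices have the same color. A coloring can be tested for being a matching cut in linear time, so \MC\ belongs to $\NP$ on every graph class.

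\begin{fact}\label{fact}
Every matching cut has the following properties.
\begin{itemize}
\item[(a)] If $ab$ is a cut edge, then all vertices of $N[a]\setminus\{b\}$ have the color of $a$.
\item[(b)] A common neighbor of two vertices of the same color has that color.
\item[(c)] Every triangle and every $K_{3,3}$ is monochromatic.
\end{itemize}
\end{fact}
\begin{proof}
Parts (a) and (b) are immediate from the definition. Among the three vertices of a triangle, or of one side of a $K_{3,3}$, two have the same color. By (b), applied once for the triangle and twice for the $K_{3,3}$, all other vertices of the subgraph have that color.
\end{proof}

\smallskip
Sections~\ref{sec:hard} and~\ref{sec:biphard} contain the hardness proofs for general and for bipartite graphs. Section~\ref{sec:poly} treats the two polynomial cases, and Section~\ref{sec:con} adds some remarks.

\section{Matching Cut in graphs of diameter $d\ge 3$}\label{sec:hard}

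Let $G=(V,E)$ be an instance of \MC. We may assume that $n\ge 3$. Following~\cite{LeL19}, define a graph $G'$ on the vertex set $V\times V$. Make each \emph{row} $\{u\}\times V$ a clique. For all distinct $u,v\in V$, join $(u,v)$ to $(v,u)$, and if $uv\in E$, also join $(u,u)$ to $(v,v)$.

\begin{lemma}\label{lem:rows}
$G'$ has diameter at most $3$, and it has a matching cut exactly when $G$ has one.
\end{lemma}
\begin{proof}
Any two rows are cliques joined by an edge, so the diameter is at most $3$.

By Fact~\ref{fact}(c), the rows are monochromatic in every matching cut of $G'$. Consider therefore a cut of $G$ and give each row $\{u\}\times V$ the color of $u$. A vertex $(u,v)$ with $u\ne v$ has only one neighbor outside its row. A vertex $(u,u)$ has as many neighbors of the other color as $u$ has in $G$. So we obtain a matching cut of $G'$ if and only if we started from a matching cut of $G$.
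\end{proof}

\medskip
To raise the diameter, take an endvertex $v$ of a longest shortest path and add two new vertices that form a triangle with $v$. The diameter grows by exactly one. The existence of a matching cut is unaffected: by Fact~\ref{fact}(c) the new vertices must take the color of $v$, and then they lie on no cut edge. Starting from $G'$, repeat this step until the diameter is $d$. For fixed $d$ the construction takes polynomial time, so Chv\'atal's theorem gives the following.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge 3$, \MC\ is $\NP$-complete for graphs of diameter $d$, even for those in which every vertex lies in a triangle.
\end{theorem}

\section{Matching Cut in bipartite graphs of diameter $d\ge 4$}\label{sec:biphard}

The \emph{extended bipartite double} $H^*$ of a graph $H$ (see~\cite[Section~1.11]{BCN}) has two vertices $v^0,v^1$ for each vertex $v$ of $H$. Its edges are the pairs $u^0v^1$ such that $u=v$ or $uv\in E(H)$. In particular, $H^*$ is bipartite. The statement on the diameter in the next lemma is well known.

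\begin{lemma}\label{lem:double}
Let $H$ be a connected graph in which every vertex lies in a triangle. Then the diameter of $H^*$ exceeds that of $H$ by one, and $H^*$ has a matching cut exactly when $H$ has one.
\end{lemma}
\begin{proof}
A step in $H^*$ changes the superscript, while the underlying vertex of $H$ stays put or moves to a neighbor. Hence $\dist_{H^*}(u^i,v^j)$ is whichever of $\dist_H(u,v)$ and $\dist_H(u,v)+1$ has the parity of $i+j$. This proves the first assertion.

Each triangle of $H$ becomes a $K_{3,3}$ in $H^*$. By Fact~\ref{fact}(c), $v^0$ and $v^1$ thus have the same color in every matching cut of $H^*$. Consider therefore a cut of $H$ and give both $v^0$ and $v^1$ the color of $v$. Each of them then has as many neighbors of the other color as $v$ has in $H$. This proves the second assertion.
\end{proof}

\medskip
Applying Lemma~\ref{lem:double} to the graphs of diameter $d-1$ in Theorem~\ref{thm:hard}, we obtain:

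\begin{theorem}\label{thm:biphard}
For every fixed $d\ge 4$, \MC\ is $\NP$-complete for bipartite graphs of diameter $d$.
\end{theorem}

\section{Matching Cut in graphs of diameter at most $2$ and in bipartite graphs of diameter at most $3$}\label{sec:poly}

We divide the vertex set of the input graph $G=(V,E)$ into $k$ \emph{parts}. If $G$ has diameter at most $2$, let $k=1$ and $V_1=V$. Otherwise $G$ is bipartite of diameter $3$; let $k=2$ and let $V_1,V_2$ be the sides of the bipartition. In both cases $G$ is connected, every edge has an endvertex in each part, and
\begin{itemize}
\item[$(*)$] any two distinct non-adjacent vertices in the same part have a common neighbor.
\end{itemize}
For $k=2$, property $(*)$ holds because the distance between such vertices is even and at most $3$.

\subsection{Two lemmas on a majority vote}

Fix a matching cut of $G$. The \emph{type} of a cut edge is the part that contains its red endvertex. Cut edges of the same type also have their blue endvertices in the same part. Let $F$ consist of one cut edge, chosen arbitrarily, of each type that occurs. Thus $1\le |F|\le k$. Put
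\[
D=\bigcup_{ab\in F}\bigl(N[a]\cup N[b]\bigr).
\]
By Fact~\ref{fact}(a), the colors in $D$ are determined by $F$ and the colors of its endvertices.

\begin{lemma}\label{lem:vote}
Every vertex $v\notin D$ has a neighbor of its own color in $D$.
\end{lemma}
\begin{proof}
Choose an endvertex $z$ of an edge of $F$ such that $z$ is in the same part as $v$. If $v$ lies on a cut edge, use the edge of $F$ of the same type, and choose $z$ to have the color of $v$ as well. Since $v\notin N[z]$, property $(*)$ gives a common neighbor $w$ of $v$ and $z$, and $w\in D$. If $v$ lies on no cut edge, then $w$ clearly has the color of $v$. Otherwise it has that color by Fact~\ref{fact}(b).
\end{proof}

\medskip
Call a vertex $v\notin D$ \emph{tied} if it has equally many red and blue neighbors in $D$. Every $v\notin D$ has in $D$ at least one neighbor of its own color and at most one of the other color. Consequently,
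\begin{itemize}
\item[(v1)] if $v$ is not tied, it has the color of the majority of its neighbors in $D$;
\item[(v2)] if $v$ is tied, it has exactly one red and one blue neighbor in $D$. In particular, its only neighbor of the other color lies in $D$.
\end{itemize}

\begin{lemma}\label{lem:ties}
Let $T_i$ be the set of tied vertices in $V_i$. Then $|T_i|=4$, or all but at most one of the vertices in $T_i$ have the same color.
\end{lemma}
\begin{proof}
Let $T_i$ have $p$ red and $q$ blue vertices, and consider the $pq$ pairs $(u,v)$ with $u\in T_i$ red and $v\in T_i$ blue. By (v2), $u$ and $v$ are non-adjacent, so by $(*)$ they have a common neighbor $w$.

Suppose that $w$ is red. Then $w\in D$, by (v2) applied to $v$. So $w$ is the only red neighbor of $u$ in $D$, and $v$ is the only blue neighbor of $w$. Thus $u$ determines $v$, and at most $p$ pairs have a red common neighbor. By symmetry, at most $q$ pairs have a blue one. Hence $pq\le p+q$, that is, $(p-1)(q-1)\le 1$. It follows that $\min\{p,q\}\le 1$ or $p=q=2$.
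\end{proof}

\subsection{The algorithm}

Fix a spanning tree of $G$. Run through all sets $F$ of at most $k$ edges that include an edge of the tree, and through all ways of declaring one endvertex of each edge of $F$ red and the other blue. For each of these $O(nm^{k-1})$ guesses, do the following.
\begin{enumerate}
\item For each $ab\in F$ with $a$ red, color $N[a]\setminus\{b\}$ red and $N[b]\setminus\{a\}$ blue. Discard the guess if a vertex receives both colors. Let $D$ be the set of colored vertices.
\item Give each vertex outside $D$ the color of the strict majority of its neighbors in $D$, if there is one. Let $T_i$ be the set of vertices in $V_i$ that remain uncolored.
\item Try all completions in which each $T_i$ is colored in one of the $O(n)$ ways allowed by Lemma~\ref{lem:ties}, and test whether the result is a matching cut.
\end{enumerate}
Answer yes if some test succeeds, and no otherwise.

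\paragraph{Correctness}
A positive answer is certified by the test. Conversely, any matching cut has a cut edge in the spanning tree, and this edge may be chosen to represent its type. So one of the guesses is a correctly colored set $F$ as in the previous subsection. For this guess, Step~1 agrees with the matching cut by Fact~\ref{fact}(a), and Step~2 agrees with it by (v1). By Lemma~\ref{lem:ties}, Step~3 finds it.

\paragraph{Running time}
The algorithm is plainly polynomial. For the precise bound, note that Steps~1 and~2 take time $O(m)$. In Step~3, store for each vertex the number of its neighbors of the other color, and keep count of the vertices for which this number exceeds one. These data are initialized in time $O(m)$ and updated in time $O(|N(v)|)$ when a vertex $v$ is recolored. With them, a test takes constant time.

If $|T_1|=4$, there are $16$ colorings of $T_1$ to try. Otherwise, start from each of the two constant colorings of $T_1$, and recolor and restore its vertices one at a time. Either way each vertex is recolored $O(1)$ times, so all allowed colorings of $T_1$ are tested in total time $O(m)$. If $k=2$, this is repeated for each of the $O(n)$ allowed colorings of $T_2$. A guess therefore costs $O(n^{k-1}m)$, and the whole algorithm takes time $O(n^km^k)$. We have proved:

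\begin{theorem}\label{thm:poly}
\MC\ is solvable in time $O(nm)$ for graphs of diameter at most $2$, and in time $O(n^2m^2)$ for bipartite graphs of diameter at most $3$.
\end{theorem}

\section{Concluding remarks}\label{sec:con}

Theorems~\ref{thm:hard}, \ref{thm:biphard} and~\ref{thm:poly} together give both dichotomies. Since $m\ge n-1$ in a connected graph, the bounds in Theorem~\ref{thm:poly} imply the bounds $O(nm^2)$ and $O(nm^3)$ of~\cite{LeL19}.

Ties do occur, and the case $|T_i|=4$ in Lemma~\ref{lem:ties} is needed. In the Petersen graph, color the outer $5$-cycle red and the inner one blue, and let $F$ consist of one spoke. Then four vertices lie outside $D$, two of each color, and all four are tied. The example also shows that $D$ need not be the whole vertex set when the diameter is $2$, as is assumed in the short argument for that case in the arXiv version of~\cite{BP}.

Finally, the algorithm meets every matching cut of $G$. Graphs in the two classes therefore have only polynomially many matching cuts, a fact that is also implicit in the branching algorithms of~\cite{LMPS,Lucke}. By inspecting all of them one can find a largest matching cut, or one whose cut edges form a perfect matching. This recovers the polynomial-time results of~\cite{LPR24,Lucke} for these two problems on the classes considered here.

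\end{document}
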